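\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\E{\mathbf{E}}

\begin{document}

\title{An elementary proof of the 2/3 conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, with no computer calculation, of the conjecture
of Erd\H os, Faudree, Gould, Gy\'arf\'as, Rousseau, and Schelp that in
every $3$-colouring of the edges of $K_n$ some three vertices dominate
at least $2n/3$ vertices in one colour. Baber and Talbot used flag
algebras to prove this even for strong domination. For strong
domination our argument gives $\lfloor 2n/3\rfloor$, which equals
their bound when $3$ divides $n$ and is one vertex short of it
otherwise.
\end{abstract}

\section{Introduction}

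The purpose of this paper is to give a proof of the $2/3$ conjecture
\cite{EFGGRS} that can be checked by hand. We begin with the
terminology needed to state it.

An \emph{$r$-colouring} of a complete graph assigns one of $r$ colours
to each edge. Let $c$ be a colour and $A$ a set of vertices. A vertex
is \emph{strongly $c$-dominated} by $A$ if an edge of colour $c$ joins
it to a member of $A$. It is \emph{$c$-dominated} by $A$ if it is
strongly $c$-dominated by $A$ or belongs to $A$.

For two colours, a question of Erd\H os and Hajnal \cite{EH} on
domination by small sets was settled as follows.

\begin{theorem}[Erd\H os, Faudree, Gy\'arf\'as, and Schelp \cite{EFGS}]
Let $t\geq1$. In every $2$-colouring of $K_n$, some set of at most $t$
vertices $c$-dominates all but at most $n/2^t$ vertices, for some
colour $c$.
\end{theorem}

Three colours behave differently, as an example of Kierstead (see
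\cite{EFGS}) shows. Take equal classes $V_0,V_1,V_2$, indexed modulo
$3$, and give colour $i$ to the edges inside $V_i$ and to those
between $V_i$ and $V_{i-1}$. Each colour is then absent from a third
of the vertices. This suggested the following.

\begin{conjecture}[Erd\H os, Faudree, Gould, Gy\'arf\'as, Rousseau,
and Schelp \cite{EFGGRS}]\label{CONJ}
In every $3$-colouring of $K_n$, some set of at most three vertices
$c$-dominates at least $2n/3$ vertices, for some colour $c$.
\end{conjecture}

Its authors proved that $22$ vertices suffice. Kr\'al', Liu, Sereni,
Whalen, and Yilma \cite{KLSWY} brought this down to four by means of
Razborov's flag algebras \cite{R}. Baber and Talbot then extended that
approach and obtained the conjecture in a stronger form.

\begin{theorem}[Baber and Talbot \cite{BT}]\label{THM:BT}
In every $3$-colouring of $K_n$ with $n\geq3$, some set of three
vertices strongly $c$-dominates at least $2n/3$ vertices, for some
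colour $c$.
\end{theorem}

Their proof rests on a computer-verified solution of a semidefinite
program involving $4300$ coloured graphs on six vertices. We know of
no other proof of Conjecture \ref{CONJ}. Our result is the following.

\begin{theorem}\label{THM:Main}
In every $3$-colouring of $K_n$ with $n\geq3$ there are a colour $c$
and a set $A$ of three vertices such that either
\begin{enumerate}
\item[(i)] $A$ strongly $c$-dominates at least $2n/3$ vertices, or
\item[(ii)] $A$ contains no edge of colour $c$ and strongly
$c$-dominates at least $\lfloor 2n/3\rfloor$ vertices.
\end{enumerate}
\end{theorem}

In case (ii) the set $A$ $c$-dominates at least $\lfloor
2n/3\rfloor+3$ vertices. So Theorem \ref{THM:Main} proves Conjecture
\ref{CONJ} for all $n$, and Theorem \ref{THM:BT} for all multiples of
$3$. \emph{It does not recover Theorem \ref{THM:BT} in full}: for
other $n$ we have not been able to rule out that case (ii) leaves us
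one vertex short.

The only result we quote is Brouwer's theorem \cite{Br}, that a
continuous map from a non-empty compact convex subset of
$\mathbb{R}^d$ to itself has a fixed point. From \cite{KLSWY} and
\cite{BT} we borrow the idea of passing to a blow-up whose classes are
coloured internally. Sampling a small dominating set from an
equilibrium distribution is an established technique in social choice;
see Charikar, Lassota, Ramakrishnan, Vetta, and Wang \cite{CLRVW}, and
Nguyen, Song, and Lin \cite{NSL}.

\section{Proof of Theorem \ref{THM:Main}}

It is convenient to colour loops as well as edges. Let $V$ be a finite
non-empty set and let $\chi:V\times V\to\{1,2,3\}$ be symmetric. Write
$\|A\|=|A|/|V|$ and
\[
N_c(x)=\{v:\chi(x,v)=c\},\qquad
M_c(x_1,\dots,x_k)=V\setminus\bigl(N_c(x_1)\cup\dots\cup N_c(x_k)\bigr),
\]
where $x_1,\dots,x_k$ need not be distinct.

\begin{theorem}\label{THM:Loops}
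For some colour $c$ and some $x,y,z\in V$, either
$\|M_c(x,y)\|\leq1/3$ or $\|M_c(x,y,z)\|<1/3$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{THM:Main} from Theorem \ref{THM:Loops}]
Let $V=V(K_n)\times\mathbb{Z}_3$ and identify the colours with
$\mathbb{Z}_3$. Give the pair $(u,a),(v,b)$ the colour of $uv$ if
$u\neq v$, and the colour $a+b$ if $u=v$. Theorem \ref{THM:Loops}
gives a colour $c$ and a set $X\subseteq V$ of size at most $3$ whose
neighbourhoods in colour $c$ cover at least $2n$ points, and at least
$2n+1$ if $|X|=3$.

Let $A$ be the projection of $X$ to $K_n$, and let $N$ be the set that
$A$ strongly $c$-dominates. Let $k$ be the number of points of $X$
outside $N\times\mathbb{Z}_3$. Each of these covers one point outside
$N\times\mathbb{Z}_3$, and the other points of $X$ cover none. Hence
$3|N|+k\geq2n$, with strict inequality if $|X|=3$. In all cases
$3|N|\geq2n-2$, that is, $|N|\geq\lfloor2n/3\rfloor$.

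Suppose $|A|=3$. If $A$ contains an edge of colour $c$ then $k\leq1$
and (i) holds, and otherwise (ii) holds. Now suppose $|A|\leq2$. If
$k=0$ then $3|N|\geq2n$. If $k>0$ then $A\cap N=\emptyset$, so adding
any vertex of $N$ to $A$ enlarges the strongly $c$-dominated set.
Either way $A$ extends to a set satisfying (i).
\end{proof}

From now on $\chi$ is a fixed counterexample to Theorem
\ref{THM:Loops}, so that
\begin{equation}\label{EQ:Counter}
\|M_c(x,y)\|>1/3\quad\text{and}\quad\|M_c(x,y,z)\|\geq1/3
\quad\text{for all }c,x,y,z.
\end{equation}
Whenever a colour $c$ is under discussion, $i$ and $j$ denote the
other two colours.

To see the idea, let $x_c$ be a vertex minimising
$\delta_c=\|N_c(x_c)\|$, and use the pair $x_i,x_j$ to dominate in
colour $c$. A vertex missed in both colours $i$ and $j$ must lie in
$N_c(x_c)$. Hence $\sum_c\|M_c(x_i,x_j)\|\leq1+\sum_c\delta_c$, and so
$\|M_c(x_i,x_j)\|\leq(1+3\delta_c)/3$ for some $c$. Three further
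random vertices multiply this, on average, by at most
$(1-\delta_c)^3$. Since $(1+3\delta)(1-\delta)^3\leq1$, five vertices
suffice. To manage with three we will choose $x_1,x_2,x_3$ at random
from suitable distributions and count more carefully. This leads to
two incompatible inequalities, Lemmas \ref{LEM:Upper} and
\ref{LEM:Lower}.

We first find a set in which colour $c$ is sparse.

\begin{lemma}\label{LEM:Y}
For each colour $c$ there are a number $\xi_c>0$ and a non-empty set
$Y_c\subseteq V$ such that, for all $x,y,z\in V$,
\[
\|M_c(x)\|\geq\frac{(1+\xi_c)^2}{3},\qquad
\|M_c(x,y)\|\geq\frac{1+\xi_c}{3},\qquad
\frac{|N_c(z)\cap Y_c|}{|Y_c|}\leq\frac{\xi_c}{1+\xi_c}.
\]
\end{lemma}

\begin{proof}
Let $\xi_c$ be the largest number for which the first two inequalities
always hold. It is positive by (\ref{EQ:Counter}). Let $Y_c$ be a set
$M_c(x)$ or $M_c(x,y)$ attaining equality. The second inequality in
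the former case, and (\ref{EQ:Counter}) in the latter, gives
$\|Y_c\setminus N_c(z)\|\geq\|Y_c\|/(1+\xi_c)$.
\end{proof}

Let $\mu_1,\mu_2,\mu_3$ be probability distributions on $V$, and
choose $x_c$ according to $\mu_c$, independently. For a fixed vertex
$v$ let $S=\{c:v\in M_c(x_i,x_j)\}$ be the random set of colours in
which $v$ is missed. Define functions of $v$ by
\begin{gather*}
u_c=\Pr(S=\{c\}),\qquad o_c=\Pr(S=\{i,j\}),\qquad p=\Pr(|S|=3),\\
g_c=\Pr(c\in S)=u_c+o_i+o_j+p,\qquad \alpha_c=\Pr(\chi(x_c,v)=c).
\end{gather*}
We write $\E$ for the average over $v\in V$, and use capital letters
for averages: $U_c=\E u_c$, $O_c=\E o_c$, $P=\E p$. Put
\[
O=\sum_cO_c,\qquad w=O+2P,\qquad s_c=\E g_c-\tfrac13,\qquad s=\sum_cs_c.
\]
Lemma \ref{LEM:Y} and the definitions give
\begin{equation}\label{EQ:Basic}
s_c\geq\xi_c/3>0,\qquad s\leq w,\qquad U_c=\tfrac13+s_c-(O-O_c+P).
\end{equation}
Next let
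\[
f_c(z)=\E\bigl[g_c\mathbf{1}_{N_c(z)}\bigr],\qquad
q_c(z)=\E\bigl[u_c\mathbf{1}_{N_c(z)}\bigr].
\]
As $\E g_c-f_c(z)$ is the expected value of $\|M_c(x_i,x_j,z)\|$, it
follows from (\ref{EQ:Counter}) that
\begin{equation}\label{EQ:Third}
0\leq q_c(z)\leq f_c(z)\leq s_c\quad\text{for all }z\in V.
\end{equation}
Finally, set
\[
\kappa=\tfrac23w^2(1+w),\qquad \lambda_c=U_c+\kappa(1+1/\xi_c).
\]

\begin{lemma}\label{LEM:Fixed}
The distributions $\mu_1,\mu_2,\mu_3$ can be chosen so that
\begin{equation}\label{EQ:Fixed}
\lambda_c\alpha_c(z)\leq q_c(z)+\kappa\quad\text{for all $c$ and $z$}.
\end{equation}
\end{lemma}

\begin{proof}
Define probability distributions $\mu'_c$ by
\[
\lambda_c\mu'_c(A)=\E[u_c\mathbf{1}_A]
+\kappa(1+1/\xi_c)\frac{|A\cap Y_c|}{|Y_c|}.
\]
By (\ref{EQ:Basic}) we always have $w>0$ and hence $\lambda_c>0$. So
$(\mu_1,\mu_2,\mu_3)\mapsto(\mu'_1,\mu'_2,\mu'_3)$ is a continuous map
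from a product of three simplices to itself. At a fixed point, take
$A=N_c(z)$ and apply Lemma \ref{LEM:Y}.
\end{proof}

We fix such a choice for the rest of the proof.

\subsection{Double counting}

We need three more functions of $v$. Let $b_c$, $h_c$, and $t_c$ be
the probabilities that the pair $(\chi(x_i,v),\chi(x_j,v))$ lies in
\[
\{(c,c),(i,c),(c,j)\},\qquad\{(j,c),(c,i)\},\qquad\{(i,j)\}
\]
respectively. The first two sets contain exactly the pairs in which
$c$ appears. Also, $v$ is missed in both colours $i$ and $j$ precisely
when $\chi(x_c,v)=c$ and the pair lies in the first or third set.
Therefore
\begin{equation}\label{EQ:Patterns}
b_c+h_c=1-g_c,\qquad o_c=\alpha_cb_c,\qquad t_c=\alpha_i\alpha_j,
\qquad p=\alpha_ct_c.
\end{equation}
Put $B=\sum_c\E b_c$, $T=\sum_c\E t_c$, and $H=\sum_c\E[h_cq_c]$.

\begin{lemma}\label{LEM:Digraph}
We have $T\leq w$ and $B+T+P\leq1+w$.
\end{lemma}

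\begin{proof}
Fix $v$, and form a random digraph on $\{1,2,3\}$ with an arc from
each $c$ to $\chi(x_c,v)$. Call a loop \emph{isolated} if no other arc
enters its vertex, and call a pair $\{i,j\}$ \emph{empty} if no arc
joins $i$ and $j$. Then $\alpha_cg_c$ is the probability of an
isolated loop at $c$, and $b_c+t_c$ is the probability that $\{i,j\}$
is empty. The possibilities are as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & empty pairs & isolated loops\\ \hline
no loop & at most 1 & 0\\
one loop, no $2$-cycle & 1 & 0\\
one loop and a $2$-cycle & 2 & 1\\
two loops & 2 & 1\\
three loops & 3 & 3
\end{tabular}
\end{center}
Since $t_c$ is the probability of loops at both $i$ and $j$, and $p$
is that of three loops, the table shows that
\[
\sum_ct_c\leq\sum_c\alpha_cg_c,\qquad
\sum_c(b_c+t_c)+p\leq1+\sum_c\alpha_cg_c.
\]
Now $\E[\alpha_cg_c]$ is the expected value of $f_c(x_c)$, which is at
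most $s_c$ by (\ref{EQ:Third}). Averaging over $v$ and using $s\leq w$
proves the lemma.
\end{proof}

The next lemma is the main step. It comes from choosing the third
vertex for colour $c$ with weight $1-g_c$.

\begin{lemma}\label{LEM:Upper}
We have
\[
\tfrac13w^3+\kappa T+H\leq
P\left(\tfrac13+\tfrac43w+\tfrac83w^2+\tfrac23w^3+\tfrac23P\right).
\]
\end{lemma}

\begin{proof}
Let $e_c(z)=\E[(1-g_c)\mathbf{1}_{N_c(z)}]=\|N_c(z)\|-f_c(z)$. By the
symmetry of $\chi$ and (\ref{EQ:Third}),
\begin{equation}\label{EQ:Count}
\E[g_ce_c]=\E[(1-g_c)f_c]\leq s_c\left(\tfrac23-s_c\right).
\end{equation}
On the other hand,
\[
\sum_cg_ce_c=\sum_cu_ce_c+\sum_co_c(e_i+e_j)+p\sum_ce_c,
\]
and we can bound each of these terms from below. Symmetry,
(\ref{EQ:Fixed}), and (\ref{EQ:Patterns}) give
\[
\E[u_ce_c]=\E[(b_c+h_c)q_c]\geq\lambda_cO_c-\kappa\E b_c+\E[h_cq_c].
\]
The sets $N_i(z)$ and $N_j(z)$ partition $M_c(z)$, so Lemma
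\ref{LEM:Y} and (\ref{EQ:Third}) give
\[
e_i+e_j\geq\tfrac13(1+\xi_c)^2-s+s_c,\qquad \sum_ce_c\geq1-s.
\]
Summing (\ref{EQ:Count}) over $c$, we obtain
\begin{equation}\label{EQ:Master}
F+\sum_cO_c\left(\tfrac23\xi_c+\tfrac13\xi_c^2+\kappa/\xi_c\right)
+\kappa(O-B)+H\leq0,
\end{equation}
where
\[
F=\sum_c\Bigl[O_c\left(U_c+\tfrac13-s+s_c\right)
-s_c\left(\tfrac23-s_c\right)\Bigr]+P(1-s).
\]

We estimate the first three terms of (\ref{EQ:Master}) in turn.
Substituting for $U_c$ from (\ref{EQ:Basic}) and applying the
Cauchy--Schwarz inequality,
\begin{align*}
F&=\sum_c(s_c+O_c)^2+\tfrac23(O-s)+P-(O+P)(O+s)\\
&\geq\tfrac13(s+O)^2+\tfrac23(O-s)+P-(O+P)(O+s).
\end{align*}
For $s\leq w=O+2P$ the derivative of the last line with respect to $s$
is at most $\frac13(O+P)-\frac23<0$. We may therefore replace $s$ by
$w$, which gives
\[
F\geq-\tfrac13P-\tfrac23(w-P)^2.
\]
For every $\xi>0$ we have $\xi^2\geq2w\xi-w^2$ and
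$\xi+w^2/\xi\geq2w$, so
\[
\tfrac23\xi+\tfrac13\xi^2+\kappa/\xi
\geq\tfrac23(1+w)(\xi+w^2/\xi)-\tfrac13w^2\geq\tfrac43w+w^2.
\]
Lemma \ref{LEM:Digraph} gives $O-B\geq T-P-1$. Thus (\ref{EQ:Master})
implies
\[
-\tfrac13P-\tfrac23(w-P)^2+(w-2P)\left(\tfrac43w+w^2\right)
+\kappa(T-P-1)+H\leq0,
\]
which rearranges to the stated inequality.
\end{proof}

If $P=0$ then Lemma \ref{LEM:Upper} is already a contradiction. What
remains is to show that too few vertices are missed in all three
colours to make a difference. Define
\[
r_c=\frac{\lambda_c}{s_c+\kappa},\qquad R=\sum_cr_c.
\]
By (\ref{EQ:Third}), (\ref{EQ:Fixed}), and (\ref{EQ:Patterns}), at
every vertex we have
\begin{equation}\label{EQ:Cap}
r_c\alpha_c\leq1,\quad\text{and hence}\quad t_c\geq r_cp.
\end{equation}

\begin{lemma}\label{LEM:R}
For each colour $c$ we have $r_c\geq1+(\frac13-w)/s_c$ and
$r_cs_c\geq\frac14$. Moreover $R>1+5/(2w)$.
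\end{lemma}

\begin{proof}
Let $\beta_c=O-O_c+P$, so that $0\leq\beta_c\leq w$ and
$\sum_c\beta_c\leq2w$. From (\ref{EQ:Basic}),
\begin{equation}\label{EQ:r}
r_c\geq\frac{\frac13+s_c-\beta_c+\kappa+\kappa/(3s_c)}{s_c+\kappa}
=1+\frac1{3s_c}-\frac{\beta_c}{s_c+\kappa},
\end{equation}
and the first claim follows.

We next check that $\sqrt\kappa+1/\sqrt{13}\geq\sqrt w$. This is clear
if $w\leq1/13$. Otherwise
\[
\kappa-\left(w-\tfrac1{40}\right)^2
=\tfrac23w\left(w-\tfrac14\right)^2+\tfrac1{120}\left(w-\tfrac3{40}\right)\geq0,
\]
and since $1/\sqrt{13}>11/40$ we get $\sqrt\kappa+1/\sqrt{13}\geq
w+\frac14\geq\sqrt w$. The Cauchy--Schwarz inequality now gives
$(s_c+\kappa)\bigl(\frac1{13s_c}+1\bigr)\geq w$, that is,
\[
1+\frac1{3s_c}-\frac{w}{s_c+\kappa}\geq\frac{10}{39s_c}.
\]
Together with (\ref{EQ:r}) this proves the second claim.

For the third, suppose that $s_1$ is the largest of the $s_c$. The
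constraints on the $\beta_c$ imply that $\sum_c\beta_c/(s_c+\kappa)\leq
w/(s_2+\kappa)+w/(s_3+\kappa)$. Using Cauchy--Schwarz once more,
\[
R\geq1+\frac1{3s_1}+\frac{10}{39s_2}+\frac{10}{39s_3}
\geq1+\frac{\bigl(\sqrt{1/3}+2\sqrt{10/39}\bigr)^2}{s}>1+\frac5{2w}.
\qedhere
\]
\end{proof}

Our last lemma contradicts Lemma \ref{LEM:Upper}, and so finishes the
proof of Theorem \ref{THM:Loops}.

\begin{lemma}\label{LEM:Lower}
We have
\[
\tfrac13w^3+\kappa T+H>
P\left(\tfrac13+\tfrac43w+\tfrac83w^2+\tfrac23w^3+\tfrac23P\right).
\]
\end{lemma}

\begin{proof}
Suppose not, so that in particular $P>0$. Let
\[
K=H+\kappa(T-RP)=\E\sum_c\bigl[h_cq_c+\kappa(t_c-r_cp)\bigr].
\]
By (\ref{EQ:Cap}) and Lemma \ref{LEM:Digraph} we have $K\geq0$ and
$RP\leq T\leq w$. Hence, by Lemma \ref{LEM:R},
\[
\tfrac13w^3+\kappa T+H\geq\left(\tfrac13w^2+\kappa\right)RP+K
>\left(\tfrac52w+\tfrac83w^2+\tfrac23w^3\right)P+K,
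\]
and our supposition yields
\[
0\leq K<P\left(\tfrac13-\tfrac76w+\tfrac23P\right).
\]
Since $t_c\geq p$ we have $3P\leq T\leq w$, and so this forces
$w<6/17$. Then $R>8$, so $P\leq w/8$ and
$K<P(\frac13-\frac{13}{12}w)$. It follows that $y=\frac13-w$ is
positive and
\begin{equation}\label{EQ:K}
K<P\left(y-\tfrac1{12}w\right)\leq P\left(y-\tfrac14w^2\right).
\end{equation}

We now bound $K$ from below, one vertex $v$ at a time. By
(\ref{EQ:Cap}) and Lemma \ref{LEM:R} we have $\alpha_c<1$ and
$1-\alpha_c\geq y\alpha_c/s_c$. As $s_is_j\leq w^2/4$, this gives
\[
(1-\alpha_i)(1-\alpha_j)\geq\rho t_c,\quad\text{where}\quad
\rho=\min\{1,4y^2/w^2\}.
\]
Condition on the event that $\chi(x_c,v)\neq c$ for all three colours.
Each difference $\chi(x_c,v)-c$ is then $\pm1$ modulo $3$, so two of
the differences agree. Those for $i$ and $j$ agree exactly when
$(\chi(x_i,v),\chi(x_j,v))$ is $(j,c)$ or $(c,i)$, which has
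conditional probability
\[
\pi_c=\frac{h_c}{(1-\alpha_i)(1-\alpha_j)}.
\]
Thus $\pi_c\leq1$, $\sum_c\pi_c\geq1$, and $h_c\geq\rho\pi_ct_c$.
Multiplying (\ref{EQ:Fixed}) by $t_c$ gives
$t_cq_c\geq\lambda_cp-\kappa t_c$, and therefore
\begin{align*}
h_cq_c+\kappa(t_c-r_cp)&\geq\rho\pi_c\bigl[t_cq_c+\kappa(t_c-r_cp)\bigr]\\
&\geq\rho\pi_cp\,(\lambda_c-\kappa r_c)=\rho\pi_cp\,r_cs_c.
\end{align*}
Lemma \ref{LEM:R} shows that $r_cs_c\geq\max\{y,\frac14\}$. Summing
over $c$ and averaging over $v$, we conclude that
\[
K\geq P\rho\max\left\{y,\tfrac14\right\}\geq P\min\{y,y^2/w^2\}
\geq P\left(y-\tfrac14w^2\right),
\]
where the last step uses $(y/w-w/2)^2\geq0$. This contradicts
(\ref{EQ:K}).
\end{proof}

\section{Open problems}

The obvious problem is to remove case (ii) from Theorem
\ref{THM:Main} by hand. That case arises only when we colour the
loops, since three vertices spanning no edge of colour $c$ each gain a
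third of their own class in the blow-up. It would be enough to prove
Theorem \ref{THM:Loops} with the extra requirement that, in its second
alternative, two of $x,y,z$ are joined in colour $c$. Our argument
applies (\ref{EQ:Counter}) to arbitrary triples in Lemma \ref{LEM:Y}
and in (\ref{EQ:Third}), and we do not see how to avoid this.

For four colours it was asked in \cite{EFGGRS} whether a bounded
number of vertices always dominate $3n/5$ vertices in one colour.
Baber and Talbot \cite{BT} showed, again by computer, that four
vertices can dominate $0.5711n$. It would be interesting to know
whether a suitable choice of distributions gives $3/5$.

\end{document}
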